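\documentclass[12pt]{amsart}
\usepackage[shortlabels]{enumitem}
\usepackage{fullpage,amsmath,amsfonts,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}

\title{Dimensional reduction for taller sandpiles on the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bou-Rabee (2020) proved dimensional reduction and self-similarity for the Abelian sandpile on a hypercube with constant initial height $2d$, and asked for the same at height $2d+k$ when $d>k+1$. We prove the full statement for $k=1$, terminal reduction to dimension three for $k=2$, and self-similarity for every $k$. We also show, for every $k$, that the terminal odometer is exactly independent of one coordinate on a positive fraction of the cube. For $k\le 2$ this gives dimensional reduction in codimension zero.
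\end{abstract}
\maketitle

\section{Introduction}

\subsection{Overview}
Fix an integer $k\ge0$ and put $2d+k$ chips on each site of a hypercube $\cC_N^{(d)}\subset\Z^d$ of side $N$. At each time step, all sites holding $2d$ or more chips {\it topple} once, sending a chip to each neighbor; chips which leave the cube are lost. This is the parallel dynamics of the Abelian sandpile \cite{BTW,Dhar}. After finitely many steps no site can topple.

The central cross section of the resulting pattern looks like the pattern in one dimension less. This {\it dimensional reduction} was seen in simulations by Liu, Kaplan, and Gray \cite{LKG}, and a version for the single-source sandpile was conjectured by Fey, Levine, and Peres \cite{FLP}. Bou-Rabee \cite{BR} proved it on the hypercube for $k=0$, at all times. He also proved {\it self-similarity} for $k=0$: for a while, the corners of a large cube evolve exactly as a small cube does.

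Two natural extensions were left open in \cite{BR}. Problem 1.2 there asks for the same theorem for every $k\ge0$ and $d>k+1$. Problem 1.3 asks for dimensional reduction on a set of codimension zero rather than on a cross section. To our knowledge, no case $k\ge1$ of the first problem and no case of the second has been settled since.

In this article we solve the first problem for $k=1$, prove its self-similarity half for all $k$, and obtain a terminal version for $k=2$. For every $k$ we show that a central cross section of the terminal odometer repeats exactly on a region of positive volume. This solves the second problem for $k\le2$. We do not prove dimensional reduction for $k\ge3$.

The difficulty for $k\ge1$ lies in the gradient of the odometer. The argument in \cite{BR} compares it with a linear function, and for $k\ge1$ the slope of that function is too large. We instead compare the odometer at two distant points of space-time. Each coordinate in which the points differ then contributes one spare chip, and the spare chips pay for a barrier whose slope changes from $k+1$ in the largest coordinate to $1$ in the smallest.

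\subsection{Main Result}
Let $M=\lceil N/2\rceil$, write $[a,b]$ for intervals of integers, and take $\cC_N^{(d)}=[M+1-N,M]^d$. The {\it odometer} $v_t=v_t^{(d,N)}$ counts the topplings before time $t$, and vanishes outside the cube. With $\Delta$ the graph Laplacian of $\Z^d$, the sandpile is $s_t=2d+k+\Delta v_t$, so that on the cube
\begin{equation}\label{eq:rule}
v_0=0,\qquad v_{t+1}=v_t+1\{\Delta v_t\ge-k\}.
\end{equation}
By symmetry, $v_t$ is determined by its values on $[1,M]^d$. The central cross sections are the sets $\{x_i=1\}$, and $\one$ denotes a vector of ones.

\begin{theorem}\label{thm:main}
Let $N\ge1$ and $s_0\equiv2d+k$.
\begin{enumerate}
\item Dimensional reduction for $k=1$: for all $d\ge3$, $t\ge0$, and $x\in[1,M]^{d-1}$,
\[
v_t^{(d,N)}(x,1)=v_t^{(d-1,N)}(x).
\]
If at least two coordinates of $x$ exceed $1$, then also $v_\infty^{(d,N)}(x,2)=v_\infty^{(d-1,N)}(x)$.
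\item Terminal dimensional reduction for $k=2$: for all $d\ge4$ and $x\in[1,M]^3$,
\[
v_\infty^{(d,N)}(x,\one)=v_\infty^{(3,N)}(x).
\]
If $x\in[2,M]^3$, then also $v_\infty^{(d,N)}(x,2,\one)=v_\infty^{(3,N)}(x)$.
\item Self-similarity for every $k\ge0$: for all $d\ge1$, $1\le j<M$, $t\le\tau_j+j$, and $x\in[M-j+1,M]^d$,
\[
v_t^{(d,N)}(x)=v_t^{(d,2j)}\bigl(x-(M-j)\one\bigr).
\]
Here $\tau_j$ is the first $t$ for which $v_t^{(d,2j)}\ge j$ at some site of the inner boundary of $\cC_{2j}^{(d)}$.
\end{enumerate}
\end{theorem}

For $k=1$, part (1) gives $s_\infty^{(d,N)}(x,1)=s_\infty^{(d-1,N)}(x)+2$ away from the coordinate axes. This agrees with the prediction in \cite{BR} that the defects are $k$-dimensional. Part (3) needs no relation between $d$ and $k$, and runs for $j$ steps longer than the statement in \cite{BR}.

The restriction $d>k+1$ in (1) and (2) is necessary for every even $N$. Indeed, if $a=v_t(\one)-v_t(2,\one)$, then $\Delta v_t(\one)=-da$. In dimension $k+1$ the center topples only when $a=0$, so $a\le1$ at all times. In dimension $k$ stability forces $a\ge2$ at the end.

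Our second result leaves the central cross section.

\begin{theorem}\label{thm:flat}
Let $k\ge0$, $d\ge2$, $N\ge1$, and $L=\lfloor M/(8k+8)^{2k+2}\rfloor$. For all $x\in[1,M]^{d-1}$ with $x_1>M-L$, and all $z\in[1,L+1]$,
\[
v_\infty^{(d,N)}(x,z)=v_\infty^{(d,N)}(x,1).
\]
\end{theorem}

For large $N$, this region fills a fraction of the cube which is bounded below in terms of $k$ alone. The constant is not optimized; Remark \ref{rem:zero} gives a much larger region when $k=0$.

\begin{corollary}\label{cor:codim}
Let $k\in\{0,1,2\}$ and $d>k+1$. For $x\in[1,M]^{k+1}$ with $x_1>M-L$, and $w\in[1,L+1]^{d-k-1}$,
\[
v_\infty^{(d,N)}(x,w)=v_\infty^{(k+1,N)}(x).
\]
If moreover $x_1>M-L+1$ and $\max w\le L$, then
\[
s_\infty^{(d,N)}(x,w)=s_\infty^{(k+1,N)}(x)+2(d-k-1).
\]
\end{corollary}

The following part of \cite[Problem 1.2]{BR} remains open.

\begin{problem}
Prove dimensional reduction for $k\ge3$. For $k=2$, prove it at finite times, and on the whole central hyperplane when $d\ge5$.
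\end{problem}

Proposition \ref{prop:terminal} below holds for all $k$, and reduces the terminal form of this problem to a single gradient inequality.

\subsection{Outline of the proof}
Our arguments examine the first time at which an inequality between odometers fails. This technique is due to Babai and Gorodezky \cite{BG}, and was developed for the hypercube in \cite{BR}. We recall it in Section \ref{sec:prelims} and use it in Section \ref{sec:self} to prove self-similarity.

Section \ref{sec:regularity} contains the two-point estimate. Doubling the variables is a standard device in the theory of viscosity solutions \cite{CIL}, although we use no results from that theory. The estimate implies a sharp bound on the gradient in the smallest coordinate. A planar monotonicity of the same kind was recently proved for the sandpile identity by Kaiser \cite[Proposition 3.5]{Kaiser}, using the symmetry across the diagonal.

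In Section \ref{sec:reduction} we deduce dimensional reduction. At finite times we must also rule out sites which topple twice in a row. As in \cite{BR}, where this is called strong topple control, we induct on the side length. The new step is to show that, for $k=1$, a double toppling is confined to an axis, along which it cannot turn around.

Section \ref{sec:flat} proves Theorem \ref{thm:flat} by a comparison principle in the spirit of Dhar's burning test \cite{Dhar}, applied one column at a time. Kalinin \cite{Kalinin} has also used a diagonal barrier in a quadrant to prove a flatness result, for the planar single-source sandpile.

\section{Preliminaries}\label{sec:prelims}

\subsection{Notation and conventions}
Put $m=k+1$. Sites outside the cube form the {\it sink}, and we set $v_t=0$ for $t<0$. A site {\it topples at time $t$} if $v_{t+1}=v_t+1$ there. Inequalities between vectors are coordinatewise, $|x|=\sum_i|x_i|$, and $\Delta_i$ is the second difference in the direction $e_i$. We omit superscripts when they are clear.

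We often use the integer functions
\[
Q(r)=\frac{r(r-1)}2,\qquad Q_+(r)=Q(\max(r,0)).
\]
Note that $Q(r+1)-Q(r)=r$, and that the second difference of $Q_+$ at $r$ is $1\{r\ge1\}$.

The odometer is invariant under the symmetries of the cube. In particular we may permute coordinates, and
\begin{equation}\label{eq:reflect}
\text{if }x_i=1,\text{ then}\quad v_t(x-e_i)=
\begin{cases}v_t(x)&\text{for even }N,\\ v_t(x+e_i)&\text{for odd }N.\end{cases}
\end{equation}

\subsection{First failures}
Let $u_s$ be integer valued and nondecreasing in $s$, and let $c$ be an integer. Suppose that $v_t(x)\le u_s(y)+c$ but $v_{t+1}(x)>u_{s+1}(y)+c$. Then
\begin{equation}\label{eq:first}
x\text{ topples at time }t,\qquad u_{s+1}(y)=u_s(y),\qquad v_t(x)=u_s(y)+c.
\end{equation}
If $u$ is itself a parallel odometer, $y$ is in its cube, and $s\ge0$, it follows that $\Delta v_t(x)>\Delta u_s(y)$. We will contradict this by comparing neighbors.

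\begin{lemma}\label{lem:comparison}
Let $\Omega\subset\cC_N^{(d)}$, and let $u_t:\Z^d\to\Z$ be nondecreasing in $t\ge0$, with $u_0\ge0$ on $\Omega$. Suppose $\Delta u_t(x)\le-m$ whenever $x\in\Omega$ and $u_{t+1}(x)=u_t(x)$. If $v_t\le u_t$ at the outer neighbors of $\Omega$ for $0\le t\le T$, then $v_t\le u_t$ on $\Omega$ for $0\le t\le T$.
\end{lemma}

\begin{proof}
At a first failure, \eqref{eq:first} gives $-k\le\Delta v_t(x)\le\Delta u_t(x)\le-m$.
\end{proof}

\subsection{Derivative bounds}
The following bounds are essentially in \cite{BG,BR}.

\begin{lemma}\label{lem:basic}
For all $t$, $n<d$, and $1\le i\le d$:
\begin{enumerate}[(a)]
\item $v_t^{(d,N)}(x,w)\le v_t^{(n,N)}(x)$ for $x\in\Z^n$ and $w\in\Z^{d-n}$;
\item $v_t(x)\le m\bigl(Q(M+1)-Q(x_i)\bigr)$ on the cube;
\item $0\le v_t(x)-v_t(x+e_i)\le mx_i$ for $x\in[1,M]^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma \ref{lem:comparison} gives (a) and (b), and (b) gives (c) when $x_i=M$. Let $h_t(x)=v_t(x)-v_t(x+e_i)$. At a first failure of the lower bound, $h_t(x)=0$ and $\Delta h_t(x)<0$. But $h_t\ge0$ at every neighbor of $x$, since for $x_i=1$ we have $h_t(x-e_i)\in\{0,-h_t(x)\}$. At a first failure of the upper bound, $h_t(x)=mx_i$ and $\Delta h_t(x)>0$. But $h_t(x')\le mx'_i$ at every neighbor $x'$, including one with $x_i'=0$, and $x\mapsto mx_i$ is harmonic.
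\end{proof}

\section{Self-similarity}\label{sec:self}
In this section $k$ and $d$ are arbitrary. Write $u_t=v_t^{(d,2j)}$ and $T=\tau_j+j$. We first show that, in the small cube, a toppling on a central cross section reaches the next layer within one step.

\begin{lemma}\label{lem:forward}
For $x\in[1,j]^d$ and $t<T-x_i$,
\[
u_t(x)\le u_{t+1}(x+e_i)+x_i-1.
\]
\end{lemma}

\begin{proof}
For $x_i=j$ this is the definition of $\tau_j$. Suppose it first fails at time $t+1$, at a site $x$ with $x_i<j$, and put
\[
h(x')=u_t(x')-u_{t+1}(x'+e_i)-(x'_i-1).
\]
By \eqref{eq:first}, $h(x)=0$ and $\Delta h(x)>0$. The inequality at time $t$ gives $h\le0$ at each neighbor $x'$ with $x_i'\ge1$. If $x_i=1$, then $h(x-e_i)=u_t(x)-u_{t+1}(x)+1=0$, because $x$ topples at time $t$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
Let $v=v^{(d,N)}$ and $\theta=M-j+1\ge2$. For $x\in[1,M]^d$ define
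\[
(\pi x)_i=\max(x_i-\theta+1,1),\qquad \sigma(x)=\sum_i\max(\theta-x_i,0).
\]
We have $u_t(\pi x)\le v_t(x)$ on $[\theta,M]^d$ for all $t$. Indeed, at a first failure the two sides agree at $x$. Every neighbor then satisfies $u_t(\pi x\pm e_i)\le v_t(x\pm e_i)$, where for $x_i=\theta$ we use $v_t(x-e_i)\ge v_t(x)$. Hence $x$ topples for $v$ as well.

For the reverse inequality we prove more:
\begin{equation}\label{eq:selfupper}
v_s(x)\le u_{s+\sigma(x)}(\pi x)\qquad\text{whenever } x\in[1,M]^d\text{ and } s+\sigma(x)\le T.
\end{equation}
Suppose this first fails at time $s+1$, at $x$, and let $t=s+\sigma(x)\le T-1$. Then $v_s(x)=u_t(\pi x)=u_{t+1}(\pi x)$. It suffices to show that $v_s(x\pm e_i)\le u_t(\pi x\pm e_i)$ for every $i$. For $x+e_i$ with $x_i\ge\theta$, and for $x-e_i$ with $x_i>\theta$, this is \eqref{eq:selfupper} at time $s$. If $x_i\le\theta$, then
\[
v_s(x-e_i)\le u_{t+1}(\pi x)=u_t(\pi x)=u_t(\pi x-e_i),
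\]
by \eqref{eq:selfupper} when $x_i\ge2$, and by \eqref{eq:reflect} and Lemma \ref{lem:basic}(c) when $x_i=1$. If $x_i<\theta$, then \eqref{eq:selfupper} and Lemma \ref{lem:forward} give
\[
v_s(x+e_i)\le u_{t-1}(\pi x)\le u_t(\pi x+e_i).
\]
This proves \eqref{eq:selfupper}. Since $\sigma=0$ on $[\theta,M]^d$, the theorem follows.
\end{proof}

\section{Odometer regularity}\label{sec:regularity}

\subsection{The two-point estimate}
Suppose $d\ge m$. For $x,y\in\Z^d$ define
\[
\Phi(x,y)=\sum_{i=1}^d\bigl(Q(y_i)-Q(x_i)\bigr)+\sum_{j=1}^m\rho_{x,y}(y_j),
\qquad
\rho_{x,y}(\theta)=\sum_{i=1}^d\bigl(Q_+(y_i-\theta)-Q_+(x_i-\theta)\bigr).
\]
If $x\le y$, then $\rho_{x,y}$ is nonnegative and nonincreasing, because $Q_+$ is nondecreasing and convex. So for $\one\le x\le y$ we have $\Phi(x,y)\ge|y-x|$, and sorting the coordinates of $y$ in decreasing order does not increase $\Phi$. Permuting the coordinates of $x$ does not change $\Phi$. Finally,
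\begin{equation}\label{eq:phix}
\Phi(x+e_i,y)-\Phi(x,y)=-x_i-\sum_{j=1}^m\max(x_i-y_j,0).
\end{equation}

For $k=2$ we use a slower order of toppling. In the {\it delayed} process, $x$ topples at time $t$ if $\Delta v_t(x)\ge-k$ and $x$ did not topple at time $t-1$. The delayed odometer has the symmetries of the cube, and by the Abelian property \cite{Dhar} it also ends at $v_\infty$.

\begin{prop}\label{prop:twopoint}
Suppose that either
\begin{enumerate}[(i)]
\item $k\in\{0,1\}$, $d\ge k+1$, and $v_t$ is the parallel odometer; or
\item $k=2$, $d=3$, and $v_t$ is the delayed odometer.
\end{enumerate}
Then for all $t\in\Z$ and all $x\le y$ in $[1,M+1]^d$,
\begin{equation}\label{eq:twopoint}
v_t(x)\le v_{t-|y-x|}(y)+\Phi(x,y).
\end{equation}
In particular,
\begin{equation}\label{eq:H}
v_{t+1}(x)\le v_t(x+e_i)+x_i\qquad\text{for all $t$, whenever $x\in[1,M]^d$ and $x_i=\min x$}.
\end{equation}
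\end{prop}

\begin{proof}
If $x_i=\min x$ then $\Phi(x,x+e_i)=x_i$, so \eqref{eq:H} is a case of \eqref{eq:twopoint}.

Suppose \eqref{eq:twopoint} first fails at time $t+1$. Among the pairs failing at that time choose one with $|y|$ maximal. Sorting both $x$ and $y$ in decreasing order gives another such pair, so we assume that both are sorted. Put $s=t-|y-x|$. Since $t+1\ge v_{t+1}(x)>\Phi(x,y)\ge|y-x|$, we have $s\ge0$. By \eqref{eq:first}, $x$ lies in the cube and topples at time $t$, and
\[
v_t(x)=v_s(y)+\Phi(x,y),\qquad v_{s+1}(y)=v_s(y).
\]

Call an index $i$ {\it active} if there is an $l$ with $x_l=x_i$ and $x_l<y_l$; the choice $l=i$ is allowed. Call $(l,j)$ a {\it crossing} if $j\le m$ and $x_l\le y_j<y_l$. In a crossing, $l<j$ and both indices are active. This is clear for $l$, and for $j$ it holds because either $x_j<y_j$, or $y_j=x_j\le x_l\le y_j$.

\medskip
{\bf Step 1: Active directions at $x$.}
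Let $i$ be active, with $l$ as above. Applying \eqref{eq:twopoint} to $(x+e_l,y)$ at time $t$, and using symmetry and $v_{s+1}(y)=v_s(y)$, we get
\begin{equation}\label{eq:xup}
v_t(x+e_i)-v_t(x)\le\Phi(x+e_i,y)-\Phi(x,y).
\end{equation}
If $x_i\ge2$, the same inequality holds with $-e_i$ in place of $e_i$, since $v_{s-1}(y)\le v_s(y)$. If $x_i=1$, then \eqref{eq:xup}, \eqref{eq:phix}, and \eqref{eq:reflect} give $v_t(x-e_i)\le v_t(x)$. In both cases \eqref{eq:phix} yields
\begin{equation}\label{eq:active}
\Delta_iv_t(x)\le-1-\#\{j\le m:y_j<x_i\}\qquad\text{for active }i.
\end{equation}

{\bf Step 2: Moving both points.}
Define
\begin{align*}
D_i^\pm&=\bigl(v_t(x\pm e_i)-v_t(x)\bigr)-\bigl(v_s(y\pm e_i)-v_s(y)\bigr),\\
\delta_i^\pm&=\Phi(x\pm e_i,y\pm e_i)-\Phi(x,y).
\end{align*}
The first sum in $\Phi$ contributes nothing to $\delta_i^++\delta_i^-$. For $l\ne j$, the term $Q_+(y_l-y_j)-Q_+(x_l-y_j)$ contributes $1\{x_l\le y_j<y_l\}$ if $i\in\{l,j\}$, and nothing otherwise. The terms with $l=j$ do not change. Hence
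\begin{equation}\label{eq:cross}
\delta_i^++\delta_i^-=\#\{\text{crossings containing }i\}.
\end{equation}
By \eqref{eq:twopoint} at time $t$, we have $D_i^+\le\delta_i^+$ if $y_i\le M$, and $D_i^-\le\delta_i^-$ if $x_i\ge2$. The latter also holds if $x_i=y_i=1$. In that case $\delta_i^+\le0\le\delta_i^-$ by the monotonicity of $\rho_{x,y}$, while $D_i^-\in\{0,D_i^+\}$ by \eqref{eq:reflect}.

\medskip
{\bf Step 3: $y$ is in the sink.}
Here $y_1=M+1$, so the index $1$ is active. If $i$ is inactive, then $x_i=y_i\le M$, the index $i$ is in no crossing, and $y\pm e_i$ are in the sink. So Step 2 gives $\Delta_iv_t(x)\le0$. Also, an inactive $j\le m$ has $y_j=x_j<x_1$, so it is counted in \eqref{eq:active} for $i=1$. Summing over all directions gives $\Delta v_t(x)\le-m$, which is impossible since $x$ topples.

\medskip
{\bf Step 4: $y$ is in the cube.}
We claim that $\Delta v_s(y)\le-m$. This is clear in case (i). In case (ii) the only alternative is that $y$ toppled at time $s-1$. But $x$ did not topple at time $t-1$, so \eqref{eq:twopoint} would already have failed at time $t-1$. Thus $\sum_i(D_i^++D_i^-)\ge1$.

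By the maximality of $|y|$, the pair $(x,y+e_i)$ does not fail at time $t+1$. This means that
\[
v_s(y+e_i)-v_s(y)\ge1+\Phi(x,y)-\Phi(x,y+e_i).
\]
Since $y_i\ge x_i$, the right side of \eqref{eq:phix} does not change when $y$ is replaced by $y+e_i$. Together with \eqref{eq:xup}, this gives the spare chip:
\[
D_i^+\le\delta_i^+-1\qquad\text{for active }i.
\]

It remains to bound $D_i^-$ when $x_i=1<y_i$. Let $\varepsilon=v_t(x)-v_{t-1}(x)\in\{0,1\}$. We know from Step 1 that $v_t(x-e_i)\le v_t(x)$. Also $\Phi(x,y-e_i)=\Phi(x-e_i,y-e_i)$, and \eqref{eq:twopoint} at time $t-1$ gives $v_s(y-e_i)\ge v_{t-1}(x)-\Phi(x,y-e_i)$. Therefore $D_i^-\le\delta_i^-+\varepsilon$.

Let $\kappa$ be the number of crossings. Summing these bounds and using \eqref{eq:cross},
\begin{equation}\label{eq:count}
1\le2\kappa-\#\{i\text{ active}\}+\varepsilon\,\#\{i\text{ active}:x_i=1\}.
\end{equation}
In particular $\kappa\ge1$, which is impossible if $m=1$. If $m=2$, the only possible crossing is $(1,2)$, so $1$ and $2$ are active and \eqref{eq:count} forces $x_2=1$. Then $x_i=x_2$ for all $i\ge2$, so every index is active. If $m=d=3$, then $\varepsilon=0$, so \eqref{eq:count} forces $\kappa\ge2$ and again every index is active. In either case \eqref{eq:active} gives $\Delta v_t(x)\le-d\le-m$, a contradiction.
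\end{proof}

\begin{remark}
When $m\ge3$ and $d\ge4$, three indices can form two or more crossings while a fourth is inactive. Then \eqref{eq:count} is no contradiction, and \eqref{eq:active} says nothing about the fourth direction. This is where the method stops.
\end{remark}

\subsection{Central cross sections}
In case (i), \eqref{eq:H} and Lemma \ref{lem:basic}(c) give the property called weak facet compatibility in \cite{BR}: for $x\in[1,M]^d$,
\begin{equation}\label{eq:W}
\text{if $x_i=1$ and $x$ topples at time $t$, then }v_t(x+e_i)=v_t(x).
\end{equation}
It follows by induction on $t$ that, in case (i),
\begin{equation}\label{eq:parity}
v_t^{(d,2M-1)}=v_t^{(d,2M)}\quad\text{on }[1,M]^d.
\end{equation}
Indeed, if the two agree at time $t$, then by \eqref{eq:reflect} the Laplacian of the first is at most that of the second. By \eqref{eq:W} the Laplacians are equal wherever the second topples.

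\section{Dimensional reduction}\label{sec:reduction}

\subsection{The terminal odometer}
The next proposition holds for every $k$.

\begin{prop}\label{prop:terminal}
Let $U_t$ be the parallel or the delayed odometer on $\cC_N^{(n)}$, and suppose that it satisfies \eqref{eq:H}. Let $d>n$ and $V=v_\infty^{(d,N)}$. Then
\[
V(x,\one)=U_\infty(x)\ \text{ for }x\in[1,M]^n,\qquad V(x,2,\one)=U_\infty(x)\ \text{ for }x\in[2,M]^n.
\]
\end{prop}

\begin{proof}
Let $P(w)=\max\bigl(\sum_jQ(w_j)-1,0\bigr)$, so that $P(\one)=P(2,\one)=0$. By Lemma \ref{lem:basic}(a), it suffices to show that
\begin{equation}\label{eq:UV}
U_t(x)\le V(x,w)+P(w)\qquad\text{for }x\in[1,M+1]^n,\ w\in[1,\min x]^{d-n}.
\end{equation}
Suppose this first fails at time $t+1$, for some $x$. Take $w=\one$ if $(x,\one)$ fails, and otherwise take a failing $w$ with $|w|$ maximal. Then $x$ topples at time $t$, the site $y=(x,w)$ is in the cube, and $V(y)=U_t(x)-P(w)$.

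First we show that, for every $j$,
\begin{equation}\label{eq:up}
V(x,w+e_j)-V(y)\ge1-w_j.
\end{equation}
If $w_j<\min x$, this follows from \eqref{eq:UV} at time $t$ when $w=\one$, and from the maximality of $|w|$ otherwise. If $w_j=\min x=x_i$, then symmetry, \eqref{eq:UV}, and \eqref{eq:H} give
\[
V(x,w+e_j)=V(x+e_i,w)\ge U_t(x+e_i)-P(w)\ge U_{t+1}(x)-w_j-P(w).
\]

Next we show that
\begin{equation}\label{eq:down}
V(x,w-e_j)-V(y)\ge w_j-1.
\end{equation}
If $w_j=1$, use \eqref{eq:reflect} and \eqref{eq:up}. If $w-e_j=\one$, then $(x,\one)$ does not fail, so $V(x,\one)\ge U_{t+1}(x)=V(y)+1$. Otherwise $P(w-e_j)=P(w)-(w_j-1)$, and we use \eqref{eq:UV} at time $t$.

Finally, for each neighbor $x'$ of $x$ we show that
\begin{equation}\label{eq:side}
V(x',w)-V(y)\ge U_t(x')-U_t(x).
\end{equation}
By \eqref{eq:reflect} we may assume $x'\ge\one$. If $\min x'\ge\max w$, use \eqref{eq:UV} at time $t$. Otherwise $x'=x-e_i$ with $x_i=w_j=\min x$ for some $j$. Then $V(x',w)=V(x,w-e_j)$, so the left side is at least $x_i-1$ by \eqref{eq:down}. The right side is at most $x_i-1$ by \eqref{eq:H} at $x'$.

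Adding \eqref{eq:up}, \eqref{eq:down}, and \eqref{eq:side} gives $\Delta V(y)\ge\Delta U_t(x)\ge-k$. This contradicts the stability of the terminal sandpile.
\end{proof}

Propositions \ref{prop:twopoint} and \ref{prop:terminal} with $n=3$ prove Theorem \ref{thm:main}(2). For $k=1$ they apply with every $n\ge2$. Taking $n$ to be the number of coordinates of $x$ which exceed $1$ proves the second identity in Theorem \ref{thm:main}(1).

\subsection{Double topplings}
For the rest of this section $k=1$ and $d\ge2$. By \eqref{eq:parity} we may assume that $N$ is even. Let
\[
E_t=v_{t+2}-v_t,
\]
so that $E_t(x)=2$ exactly when $x$ topples at both times $t$ and $t+1$.

Suppose $t\ge1$, $E_t(x)=2$, and $E_{t-1}(x)\le1$. Then $x$ topples at time $t+1$ but not at time $t-1$. Hence $\Delta E_{t-1}(x)\ge1$ and $E_{t-1}(x)=1$, that is,
\begin{equation}\label{eq:E}
\sum_{x'\sim x}E_{t-1}(x')\ge2d+1.
\end{equation}
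In particular, some neighbor $x'$ has $E_{t-1}(x')=2$.

\begin{lemma}\label{lem:square}
Let $k=1$ and $d=2$.
\begin{enumerate}[(a)]
\item On the inner boundary of the square, $E_t\le1$ for all $t\ge1$.
\item For $j\ge2$ we have $\tau_j+j\ge Q(j)+3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A boundary site with $v_2=2$ has $\Delta v_2\le-2$. So $v_3\le2$ on the boundary, which is the case $t=1$. A boundary site has a neighbor in the sink, and at most one neighbor in the interior. If the claim holds at time $t-1$, the sum in \eqref{eq:E} is therefore at most $4$, and the claim holds at time $t$.

(b) On the square of side $2j$ put $p_i=j+1-x_i$ and $u_t=\lfloor(t+p_1+p_2-1)/2\rfloor$. If $u_{t+1}(x)=u_t(x)$ then $\Delta u_t(x)=-2$, so $v_t\le u_t$ by Lemma \ref{lem:comparison}. Let $h=\lfloor j/2\rfloor$, and note that $2h(j-h)-h=Q(j)$. By symmetry in $x_2$, on the line $p_1=h$ we have
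\[
v_t\le\left\lfloor\frac{t+h+j-1}2\right\rfloor\le h(j-h)\qquad\text{for }t\le Q(j)-j+2.
\]
For these times Lemma \ref{lem:comparison} gives $v_t\le p_1(j-p_1)$ on $\{1\le p_1\le h\}$. So $v_t\le j-1$ on the inner boundary.
\end{proof}

\subsection{Dimensional reduction at all times}
Let $\eta_1=0$, and $\eta_M=Q(M)+1$ for $M\ge2$. We prove the following two statements together, by induction on $M$. The first completes the proof of Theorem \ref{thm:main}.
\begin{enumerate}
\item[(A$_M$)] $v_t^{(d,2M)}(x,1)=v_t^{(d-1,2M)}(x)$ for all $d\ge3$, $t\ge0$, and $x\in[1,M]^{d-1}$.
\item[(B$_M$)] $E_t\le1$ on $\cC_{2M}^{(d)}$ for all $d\ge2$ and $t\ge\eta_M$.
\end{enumerate}
If $M=1$, every site topples once, at time $0$, and both statements hold. Let $M\ge2$ and $j=M-1$, assume (A$_j$) and (B$_j$), and put $T=\eta_j+2$. In dimension two $T\le\tau_j+j$, by Lemma \ref{lem:square}(b) and $\tau_1=1$.

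\medskip
{\bf Step 1: Times up to $T$.}
For $x\in[1,M]^d$ sorted in decreasing order, let $r$ be the number of coordinates exceeding $1$, and let $(\pi x)_i=\max(x_i-1,1)$. We claim that, for $t\le T$,
\begin{equation}\label{eq:early}
v_t^{(d,2M)}(x)=
\begin{cases}
v_t^{(2,2M)}(x_1,x_2)&\text{if }r\le2,\\
v_t^{(d,2j)}(\pi x)&\text{if }r\ge2.
\end{cases}
\end{equation}
The two formulas agree when $r=2$, by (A$_j$) and Theorem \ref{thm:main}(3) in dimension two. Let $\bar v_t$ be the right side, extended by symmetry and by zero in the sink. It suffices to check that $\bar v_t$ obeys \eqref{eq:rule} for $t<T$.

If $r\ge2$, the second formula shows that $\Delta_i\bar v_t(x)=0$ for $i>r$. For $r=2$, the other directions add up to $\Delta v_t^{(2,2M)}(x_1,x_2)$. For $r\ge3$, (A$_j$) shows that $\bar v_t(x)$ and $\Delta\bar v_t(x)$ are the value and the Laplacian of $v_t^{(r,2j)}$ at $(x_1-1,\dots,x_r-1)$. So \eqref{eq:rule} holds in these cases. If $r\le1$, then
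\[
\Delta\bar v_t(x)=\Delta v_t^{(2,2M)}(x_1,1)-(d-2)a,\qquad a=v_t^{(2,2M)}(x_1,1)-v_t^{(2,2M)}(x_1,2)\ge0.
\]
By \eqref{eq:W}, $a=0$ whenever $(x_1,1)$ topples in the square, so \eqref{eq:rule} holds again.

From \eqref{eq:early} and (A$_j$) we get (A$_M$) for $t\le T$. From \eqref{eq:early} and (B$_j$) we get $E_{\eta_j}\le1$ on $[2,M]^d$.

\medskip
{\bf Step 2: No double topplings off the cross sections.}
We show that
\begin{equation}\label{eq:nodouble}
E_t\le1\quad\text{on }[2,M]^d\qquad\text{for all }d\ge2\text{ and }t\ge\eta_j.
\end{equation}
At a first failure $E_t(x)=2$, the site $x$ does not topple at time $t-1$. By \eqref{eq:E}, some neighbor $x'$ has $E_{t-1}(x')=2$, and necessarily $x'=x-e_i$ with $x_i'=1$. By \eqref{eq:W}, the odometers at $x$ and $x'$ agree at times $t-1$ and $t$. So $x$ does topple at time $t-1$, a contradiction.

\medskip
{\bf Step 3: Proof of (A$_M$).}
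Let $d\ge3$, $U=v^{(d-1,2M)}$, and $V=v^{(d,2M)}$. We claim that, for all $t$,
\begin{equation}\label{eq:dynUV}
U_t(x)\le V_{t-z+1}(x,z)+Q(z)\qquad\text{for }x\in[1,M+1]^{d-1},\ 1\le z\le\min x.
\end{equation}
The case $z=1$, together with Lemma \ref{lem:basic}(a), is (A$_M$). For $t\le T$ the claim follows from $U_t(x)=V_t(x,1)$ by applying \eqref{eq:H} to $V$ repeatedly in the last coordinate.

Suppose it first fails at time $t+1>T$, for some $x$, and take the largest failing $z$. Put $y=(x,z)$ and $s=t-z+1$; then $s\ge0$ because $t+1>Q(z)\ge z-1$. By \eqref{eq:first}, $V_s(y)=U_t(x)-Q(z)$ and $\Delta V_s(y)<\Delta U_t(x)$. We bound the neighbors of $y$ as in Proposition \ref{prop:terminal}.

First, $V_s(x,z+1)-V_s(y)\ge1-z$. If $z<\min x$, this is the maximality of $z$. If $z=\min x=x_i$, it follows from
\[
V_s(x,z+1)=V_s(x+e_i,z)\ge U_t(x+e_i)-Q(z)\ge U_{t+1}(x)-z-Q(z).
\]

Second, $V_s(x,z-1)-V_s(y)\ge z-1$. For $z=1$ this is \eqref{eq:reflect}. If $z\ge2$, then $x\in[2,M]^{d-1}$ topples at time $t$, so \eqref{eq:nodouble} gives $U_{t-1}(x)=U_t(x)$. Now \eqref{eq:dynUV} at time $t-1$ gives $V_s(x,z-1)\ge U_t(x)-Q(z-1)$.

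Third, $V_s(x',z)-V_s(y)\ge U_t(x')-U_t(x)$ for each neighbor $x'$ of $x$. By \eqref{eq:reflect} we may assume $x'\ge\one$. If $\min x'\ge z$, use \eqref{eq:dynUV} at time $t$. Otherwise $x'=x-e_i$ with $x_i=z$, and $(x',z)$ is a permutation of $(x,z-1)$. The left side is then at least $z-1$, and the right side is at most $z-1$ by \eqref{eq:H}.

These bounds add up to $\Delta V_s(y)\ge\Delta U_t(x)$, a contradiction.

\medskip
{\bf Step 4: Proof of (B$_M$).}
By (A$_M$) and \eqref{eq:nodouble}, it remains to treat the sites $(a,1)$ in dimension two. Let $t_0=Q(j)+1$, so that $t_0\ge\max(\eta_j,1)$ and $\eta_M=t_0+M-1$. Consider only times from $t_0$ on.

A site $(a,1)$ with $a\ge2$ cannot topple three times in a row. Otherwise, by \eqref{eq:W}, $(a,2)$ would topple twice in a row, against \eqref{eq:nodouble}. In the same way $(1,1)$ cannot topple four times in a row, since $(2,1)$ would topple three times in a row.

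Suppose $E_s(a,1)=2$ with $s>t_0$. We claim that $E_{s-1}(a',1)=2$ for some $a'\in[1,M]$ with $|a'-a|=1$. If $E_{s-1}(a,1)\le1$, then \eqref{eq:E} gives a neighbor with $E_{s-1}=2$. This neighbor is not a mirror image of $(a,1)$, and it is not $(a,2)$ when $a\ge2$. So it is $(a\pm1,1)$ up to symmetry. If instead $E_{s-1}(a,1)=2$, then $(a,1)$ topples three times in a row. So $a=1$, and $E_{s-1}(2,1)=2$ by \eqref{eq:W}.

Now suppose $E_t(a_t,1)=2$ for some $t\ge\eta_M$. Iterating the claim gives a nearest-neighbor path $a_t,a_{t-1},\dots,a_{t_0}$ of at least $M$ terms with $E_s(a_s,1)=2$. No site topples four times in a row, so $a_s\ne a_{s-2}$. The path therefore never turns around, and its terms are distinct. But they all lie in $[1,M-1]$ by Lemma \ref{lem:square}(a). This contradiction completes the induction. \qed

\section{Dimensional reduction in codimension zero}\label{sec:flat}
In this section $k\ge0$ and $d\ge2$ are arbitrary, and $V=v_\infty^{(d,N)}$. To a site $(x,z)$, with $x\in\Z^{d-1}$, we attach the coordinates
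\[
p=M+1-x_1,\qquad q=z-1,
\]
which measure the distance to a face and to a central cross section. For $0\le p,q\le M$ let
\[
\omega(p,q)=\max_{x_2,\dots,x_{d-1}}\bigl(V(x,1)-V(x,z)\bigr).
\]
We must show that $\omega=0$ on $[0,L]^2$. By Lemma \ref{lem:basic},
\begin{equation}\label{eq:omega}
0\le\omega(p,q)\le m\min\bigl(Q(q+1),\ Q(M+1)-Q(M+1-p)\bigr).
\end{equation}
In particular $\omega$ vanishes when $p=0$ or $q=0$.

\subsection{Comparison along columns}
A {\it vertical segment} is a nonempty set of the form $\{p\}\times[q_1,q_2]$. The barriers in the next lemma may have Laplacian one on average along each column.

\begin{lemma}\label{lem:column}
Let $\Lambda\subset[1,M-1]^2$ be a rectangle, and let $B:\Z^2\to\Z$. Suppose that $B\ge0$ on $\Lambda$, that $\omega\le B$ at the outer neighbors of $\Lambda$, and that
\begin{equation}\label{eq:columnsum}
\sum_I\Delta B\le|I|+1\qquad\text{for every vertical segment }I\subset\Lambda.
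\end{equation}
Then $\omega\le B$ on $\Lambda$.
\end{lemma}

\begin{proof}
Let $g_t(x)=v_t(x,1)$ and $h_t(x,z)=V(x,z)+B(p,q)-g_t(x)$. Let $\Omega$ be the set of sites of the cube with $(p,q)\in\Lambda$. We must show that $h_\infty\ge0$ on $\Omega$, and we know that $h_0\ge0$ there. At each outer neighbor of $\Omega$, the hypotheses give $h_t\ge g_\infty-g_t\ge0$.

Suppose $h_t\ge0$ on $\Omega$, but $h_{t+1}(x,z)<0$ at some site of $\Omega$. Then $h_t(x,z)=0$ and $(x,1)$ topples at time $t$. Since $\Delta_dv_t(x,1)\le0$, the $(d-1)$-dimensional Laplacian of $g_t$ at $x$ is at least $-k$. As $\Delta V\le-k-1$, we get $\Delta h_t\le\Delta B-1$ along the column of $\Omega$ over $x$.

Let $I$ be the maximal segment of this column which contains $(x,z)$ and on which $h_t=0$. At the sites just above and just below $I$ we have $h_t\ge1$. This holds by maximality if the site is in $\Omega$, and because $g_\infty(x)>g_t(x)$ if it is not. All other neighbors of $I$ have $h_t\ge0$. Hence $2\le\sum_I\Delta h_t\le\sum_I\Delta B-|I|$, contradicting \eqref{eq:columnsum}.
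\end{proof}

By \eqref{eq:omega}, $\omega\le mpq$ on the boundary of $[0,M]^2$. Since $pq$ is harmonic, the lemma gives
\begin{equation}\label{eq:start}
\omega\le mpq\quad\text{on }[0,M]^2.
\end{equation}

We will also use the diagonal barrier
\[
\beta_\lambda(p,q)=\left\lfloor\tfrac14\max(p+q-\lambda,0)^2\right\rfloor,\qquad\lambda\in\Z.
\]
Its Laplacian is $2$ where $p+q-\lambda$ is positive and odd, and $0$ elsewhere. So it satisfies \eqref{eq:columnsum}.

\subsection{Improvement of flatness}
The coefficient in \eqref{eq:start} can be lowered by one at the cost of passing to a smaller square.

\begin{lemma}\label{lem:improve}
Let $K,\lambda\ge1$ be integers with $R:=32m^2\lambda\le M$. If $\omega\le Kpq$ on $[0,R]^2$, then $\omega(p,q)\le(K-1)pq$ for all $p,q\ge0$ with $p+q\le\lambda$.
\end{lemma}

\begin{proof}
Put $\ell=8m\lambda$, so that $R=4m\ell$ and $\lambda R=\ell^2/2$. We apply Lemma \ref{lem:column} twice.

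First take
\[
B=Kpq-\lambda p+Q(q-2\ell),\qquad\Lambda=[1,R-1]\times[\ell+1,3\ell].
\]
Then $\Delta B=1$, and $B\ge p(q-\lambda)\ge0$ for $p\ge0$ and $q\ge\ell$. On the lines $q=\ell$ and $q=3\ell+1$ we have $Q(q-2\ell)\ge\ell^2/2\ge\lambda p$, so $B\ge Kpq\ge\omega$. On the side $p=0$ we have $\omega=0$. On the side $p=R$, by \eqref{eq:omega},
\[
B\ge Rq/2=2m\ell q\ge mQ(q+1)\ge\omega.
\]
So $\omega\le B$ on $\Lambda$. On the line $q=2\ell$ this reads
\begin{equation}\label{eq:room}
\omega\le(K-1)pq+p(q-\lambda)\qquad\text{for }1\le p\le R-1.
\end{equation}

Now take
\[
B=(K-1)pq+\beta_\lambda,\qquad\Lambda=[1,R-1]\times[1,2\ell-1].
\]
Then $B\ge0$ and \eqref{eq:columnsum} holds. On the axes $\omega=0$. On the line $q=2\ell$ we have $\beta_\lambda\ge p(q-\lambda)$ by the inequality of arithmetic and geometric means, so $\omega\le B$ by \eqref{eq:room}. On the side $p=R$ we have $q\le R/2$, so
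\[
(R+q-\lambda)^2-4Rq\ge(R-q)^2-2\lambda(R+q)\ge R^2/4-3\lambda R\ge0.
\]
Hence $B\ge Kpq\ge\omega$ there. So $\omega\le B$ on $\Lambda$, and $\beta_\lambda=0$ where $p+q\le\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
We may assume $L\ge1$. Let $R_K=(8m)^{2K}L$, so that $R_m\le M$. By \eqref{eq:start}, the bound $\omega\le Kpq$ on $[0,R_K]^2$ holds for $K=m$. Lemma \ref{lem:improve} with $\lambda=2R_{K-1}$ passes this bound from $K$ to $K-1$. For $K=0$ it says that $\omega=0$ on $[0,L]^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:codim}]
Applying Theorem \ref{thm:flat} in each of the last $d-k-1$ coordinates gives $V(x,w)=V(x,\one)$. By Propositions \ref{prop:twopoint} and \ref{prop:terminal} with $n=k+1$, this equals $v_\infty^{(k+1,N)}(x)$. Under the additional hypotheses the same identity holds at every neighbor of $(x,w)$, and taking Laplacians gives the statement about $s_\infty$.
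\end{proof}

\begin{remark}\label{rem:zero}
For $k=0$ a single barrier suffices. Let $a=\lceil(\sqrt3-1)(M+\frac12)\rceil$. Then $(p+a)^2\ge2p(2M+1-p)$ for all $p$, and $(q+a)^2\ge2q(q+1)$ for $0\le q<M$. By \eqref{eq:omega}, Lemma \ref{lem:column} applies with $B=\beta_{M-a}$ and $\Lambda=[1,M-1]^2$. So $\omega=0$ where $p+q\le M-a+1$. Together with Propositions \ref{prop:twopoint} and \ref{prop:terminal}, this shows that for $s_0\equiv2d$, $d\ge2$, and $(x,z)\in[1,M]^d$,
\[
v_\infty^{(d,N)}(x,z)=v_\infty^{(d-1,N)}(x)\qquad\text{whenever }x_1-z\ge(\sqrt3-1)M.
\]
\end{remark}

\begin{thebibliography}{BTW87}

\bibitem[BG07]{BG}
L. Babai and I. Gorodezky, \emph{Sandpile transience on the grid is polynomially bounded}, Proceedings of the Eighteenth Annual ACM-SIAM Symposium on Discrete Algorithms, 2007, 627--636.

\bibitem[BTW87]{BTW}
P. Bak, C. Tang, and K. Wiesenfeld, \emph{Self-organized criticality: an explanation of the $1/f$ noise}, Phys. Rev. Lett. \textbf{59} (1987), 381--384.

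\bibitem[BR20]{BR}
A. Bou-Rabee, \emph{Dynamic dimensional reduction in the Abelian sandpile}, arXiv:2009.05968 (2020).

\bibitem[CIL92]{CIL}
M. G. Crandall, H. Ishii, and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. \textbf{27} (1992), 1--67.

\bibitem[Dha90]{Dhar}
D. Dhar, \emph{Self-organized critical state of sandpile automaton models}, Phys. Rev. Lett. \textbf{64} (1990), 1613--1616.

\bibitem[FLP10]{FLP}
A. Fey, L. Levine, and Y. Peres, \emph{Growth rates and explosions in sandpiles}, J. Stat. Phys. \textbf{138} (2010), 143--159.

\bibitem[Kai26]{Kaiser}
R. Kaiser, \emph{On the central square of constant height of the identity sandpile in square boxes with wired boundary conditions}, arXiv:2612.11003 (2026).

\bibitem[Kal26]{Kalinin}
N. Kalinin, \emph{Straight boundary segments in the limiting shapes of Abelian sandpiles}, arXiv:2611.38060 (2026).

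\bibitem[LKG90]{LKG}
S. H. Liu, T. Kaplan, and L. J. Gray, \emph{Geometry and dynamics of deterministic sand piles}, Phys. Rev. A \textbf{42} (1990), 3207--3212.

\end{thebibliography}
\end{document}
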